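\documentclass{article}
\usepackage{amsmath,amssymb}
\def\CA{\mathcal A}\def\CF{\mathcal F}\def\CK{\mathcal K}\def\CM{\mathcal M}
\def\CO{\mathcal O}\def\CP{\mathcal P}\def\CX{\mathcal X}\def\CY{\mathcal Y}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fD{\mathfrak D}
\def\fg{\mathfrak g}\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\ft{\mathfrak t}
\def\str{\operatorname{str}}\def\tr{\operatorname{tr}}
\def\lra{\longrightarrow}\def\btu{$\bigtriangleup$}
\def\heading#1{\bigskip\bigskip\centerline{\bf #1}\bigskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Gerbes of chiral differential operators on non-split supervarieties}

\heading{Introduction}

The subject of this note is the main theorem of the paper [GIII] by Gorbounov, Malikov and Schechtman. We remove from it the assumption that the superscheme is split, and we show that the answer changes.

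That theorem concerns the exterior algebra $\Lambda E$ of a vector bundle $E$ on a smooth scheme $X$ with tangent bundle $\Theta_X$. The gerbe of chiral differential operators (cdo) on $\Lambda E$ has the class $c(\Theta_X)-c(E)$, where $c$ is the Atiyah-Chern-Simons refinement of $ch_2$. So $\Lambda E$ carries a sheaf of cdo if and only if
\[ c(\Theta_X)=c(E)\quad\text{in }H^2(X;\Omega_X^{[2,3\rangle}). \tag{0.1}\]
An arbitrary smooth supervariety $\CX$ has a {\it split model} $(X,\Lambda E)$. Here $\CO_X=\CO_\CX/J$ and $E=J/J^2$, where $J$ is the ideal generated by the odd functions. De Rham cohomology does not see the odd directions, so one may expect (0.1) to be the criterion for $\CX$ as well. This turns out to be false.

We start from the formula
\[ c(\fD_\CX)=c(T_\CX)\in H^2(\CX;\Omega_\CX^{[2,3\rangle}) \tag{0.2}\]
for the class of the gerbe of cdo. It holds for every smooth superscheme over any commutative superring containing $1/2$ (Theorem 3.3), and it shows that (0.1) is necessary. Let us say that $\CX$ has a {\it hidden anomaly} if (0.1) holds but $\CX$ carries no cdo. Our remaining results are over an algebraically closed field of characteristic $0$.

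The principal one is the criterion which replaces (0.1) (Theorem 4.3). By Green [G], $\CX$ is given by a class in $H^1(X;N)$, where $N$ is a sheaf of unipotent automorphisms of $\Lambda E$. Each graded vertex algebroid on $\Lambda E$ defines an extension of $N$, and {\it $\CX$ carries a cdo if and only if its class lifts to one of these extensions.} The first obstruction to lifting is given by an explicit cocycle. In odd dimension $2$ there is no other (Theorem 4.7). In odd dimension $3$ the condition can already be cubic (Theorem 5.4).

Section 5 determines exactly how far (0.1) remains sufficient.

{\it A smooth quasi-projective variety $X$ underlies a supervariety with a hidden anomaly if and only if $H^2(X;F)\ne0$ for some vector bundle $F$.} This includes every projective $X$ of dimension $\ge2$ (Theorem 5.2).

{\it Hidden anomalies exist in dimension $n|m$ if and only if $n\ge2$ and $m\ge2$.} In each such dimension there is an example which coincides with its split model modulo $J^m$, the last nonzero power of $J$ (Theorem 5.3).

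Section 6 treats the case $E=\Omega^1_X$, where the split model carries the chiral de Rham complex of [MSV]. Onishchik [O] attaches to a class $\alpha\in H^1(X;\Omega^{1,cl}_X)$ a supervariety $\CX_\alpha$ with this split model. We prove that $\CX_\alpha$ carries a cdo if and only if
\[ c_1(X)\cdot\alpha=0\quad\text{in }H^2(X;S^2\Omega^1_X) \tag{0.3}\]
(Theorem 6.4). In the last section we see that on a flag variety (0.3) means that $\alpha$ is proportional to $c_1(X)$. We also prove that {\it a supervariety of $\Pi$-symmetric flags carries a cdo if and only if it is a Grassmannian} (Theorem 7.4), although all of them satisfy (0.1).

A few words on earlier work. Formula (0.2) is the expected one. The computations of \S\S\,2, 3 are those of [GII] and [GIII], written for arbitrary super coordinates; a general framework for cdo is in [BD], 3.9. Our description of a vertex algebroid by a connection is the flat case of Cheung's [C], Theorem 2.8. Cheung also treats arbitrary changes of super coordinates, and he classifies cdo on all $C^\infty$ supermanifolds. Those are always split [Ba], so hidden anomalies do not arise there. Donagi and Witten [DW] found the first Green class and the Atiyah class of $E$ among the components of the Atiyah class of $T_\CX$, which explains why their product appears in 4.6. To our knowledge, the theorems of \S\S\,4--7 are new.

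\heading{\S\,1. Preliminaries}

{\bf 1.1.} In \S\S\,1--3, $k$ is a commutative superring containing $1/2$ and $\CX$ is a smooth superscheme over $k$. It is covered by {\it charts}, that is, open sets with finitely many homogeneous functions whose differentials form a base of $\Omega^1$. We write $\CO$ and $T$ for the sheaves of functions and vector fields, and $\Omega^p$ for the sheaf of skew supersymmetric $\CO$-polylinear $p$-forms on $T$. The symbols $d,\iota_u,L_u$ have their usual meaning, and $d$ preserves parity.

We denote by $\Omega^{[2,3\rangle}_\CX$ the even part of the complex $\Omega^2\lra\Omega^{3,cl}$, placed in degrees $0,1$. Cohomology means \v Cech cohomology, in the limit over Zariski coverings, and $\delta$ is the \v Cech differential.

Signs are handled by the even rules of [DM], 1.7. A polylinear formula is written for even arguments only, and it is understood to hold after adjoining any number of odd constants to $k$. An odd argument is made even by multiplying it by such a constant.

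{\bf 1.2.} Let $V$ be a super vector bundle on $\CX$. Choose flat connections $\nabla_i$ on $V$ over the members of a covering, and set $\Gamma_{ij}=\nabla_j-\nabla_i$. Define
\[
\begin{aligned}
\fa_{ijl}(u,v)&=\tfrac12\str\bigl(\Gamma_{ij}(u)\Gamma_{jl}(v)-\Gamma_{ij}(v)\Gamma_{jl}(u)\bigr),\\
\fb_{ij}(u,v,w)&=\tfrac12\str\bigl(\Gamma_{ij}(u)[\Gamma_{ij}(v),\Gamma_{ij}(w)]\bigr).
\end{aligned}\tag{1.2.1}
\]
Flatness gives $\nabla_j\Gamma_{ij}=\Gamma_{ij}^2$ and $\nabla_j\Gamma_{jl}=-\Gamma_{jl}^2$, the products being exterior. Hence $d\fb_{ij}=0$ by the Jacobi identity, and
\[ d\fa_{ijl}=\tfrac12\str(\Gamma_{ij}^2\Gamma_{jl}+\Gamma_{ij}\Gamma_{jl}^2)=\fb_{il}-\fb_{ij}-\fb_{jl}.\]
So $(\fa,\fb)$ defines a class $c(V)\in H^2(\CX;\Omega_\CX^{[2,3\rangle})$. It vanishes if and only if, on some refinement, there are even $2$-forms $B_{ij}$ and even closed $3$-forms $H_i$ with
\[ \fa_{ijl}=B_{ij}+B_{jl}-B_{il},\qquad \fb_{ij}=H_j-H_i-dB_{ij}. \tag{1.2.2}\]
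The class does not depend on the local connections, since two systems of them are both contained in their union. In the purely even case it is the Atiyah-Chern-Simons class of [GII], up to normalization.

By (1.2.1), $c$ commutes with pull-backs, $c(V^*)=c(V)$ and $c(\Pi V)=-c(V)$. It is additive in exact sequences (use adapted local bases). It vanishes on an ordinary curve. If $M$ has rank $1|0$, the image of $c(M)$ in $H^2(\Omega^2)$ is $\frac12c_1(M)^2$.

\heading{\S\,2. Vertex superalgebroids}

{\bf 2.1.} We use the definition of [GIII], 2.3 in the form which does not involve a splitting, cf.\ [Br], \S\,5. A {\it vertex algebroid} on $\CX$ is an extension of sheaves of $k$-supermodules
\[0\lra\Omega^1\lra\CA\overset{\pi}{\lra}T\lra0\]
with three even $k$-bilinear operations: $f*x\in\CA$, $\{x,y\}\in\CA$ and a symmetric $\langle x,y\rangle\in\CO$, where $f\in\CO$ and $x,y\in\CA$. They are the operations ${}_{(-1)},{}_{(0)},{}_{(1)}$ of the vertex envelope. One requires that $1*x=x$, $\pi(f*x)=f\pi x$, $\pi\{x,y\}=[\pi x,\pi y]$, that
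\[ f*\xi=f\xi,\qquad\{x,\xi\}=L_{\pi x}\xi,\qquad\langle x,\xi\rangle=\xi(\pi x)\qquad(\xi\in\Omega^1),\]
and that, with $x(f):=(\pi x)(f)$,
\begin{align}
f*(g*x)-(fg)*x&=x(f)\,dg+x(g)\,df,\tag{V1}\\
\{x,f*y\}&=x(f)*y+f*\{x,y\},\tag{V2}\\
\{x,y\}+\{y,x\}&=d\langle x,y\rangle,\tag{V3}\\
\langle f*x,y\rangle&=f\langle x,y\rangle-x(y(f)),\tag{V4}\\
x(\langle y,z\rangle)&=\langle\{x,y\},z\rangle+\langle y,\{x,z\}\rangle,\tag{V5}\\
\{x,\{y,z\}\}&=\{\{x,y\},z\}+\{y,\{x,z\}\}.\tag{V6}
\end{align}
It follows that $\{\xi,x\}=-\iota_{\pi x}d\xi$. Morphisms preserve the operations and induce the identity on $\Omega^1$ and $T$. We obtain a stack in groupoids $\fD_\CX$.

As in [GII], sheaves of cdo are by definition the envelopes of vertex algebroids. Thus {\it $\CX$ carries a cdo} means that $\fD_\CX$ has a global object.

{\bf 2.2.} For an even $3$-form $H$, let $\CA\dotplus H$ be $\CA$ with the bracket $\{x,y\}+H(\pi x,\pi y,\cdot)$. Only (V6) is affected, and by the Cartan formula its defect is $dH(\pi x,\pi y,\pi z,\cdot)$. So $\CA\dotplus H$ is a vertex algebroid exactly when $dH=0$. We need two facts.

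(a) {\it Let $\varphi:\CA'\to\CA$ be an isomorphism of extensions between vertex algebroids which preserves $*$ and $\langle\,,\rangle$. Then $H(\pi x,\pi y,\cdot)=\{\varphi x,\varphi y\}-\varphi\{x,y\}$ defines a closed $3$-form, and $\varphi$ is an isomorphism $\CA'\dotplus H\to\CA$.}

Indeed, the right hand side is a $1$-form. It vanishes for $y\in\Omega^1$, is skew by (V3), and is $\CO$-linear in $\pi y$ by (V2). By (V5), $H$ is skew in its last two arguments. It is closed since (V6) holds in $\CA$.

(b) {\it The morphisms $\CA\dotplus H\to\CA\dotplus H'$ are the maps $\varphi_B(x)=x+\iota_{\pi x}B$, where $B$ is an even $2$-form with $dB=H-H'$.}

Indeed, compatibility with $*$ and $\langle\,,\rangle$ says that the map has the form $\varphi_B$. The Cartan formula gives $\{\varphi_Bx,\varphi_By\}=\varphi_B\{x,y\}+dB(\pi x,\pi y,\cdot)$ in $\CA$.

{\bf 2.3.} A chart defines a flat torsion free connection $\nabla$ on $T$, for which the coordinate vector fields are parallel. For $u\in T$ let $Du\in End(T)$ be the map $w\mapsto\nabla_wu$. For $M\in End(T)$ we have
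\[ D(fu)=fDu+u\otimes df,\qquad\str\bigl((u\otimes\xi)M\bigr)=\xi(Mu).\tag{2.3.1}\]
The $End(T)$-valued $1$-form $F_u=\nabla(Du)$ is covariantly closed and satisfies $F_u(v)w=F_u(w)v$. It is the Lie derivative of $\nabla$ along $u$, so
\[ L_u(Dv)=D[u,v]+F_u(v),\qquad F_{[u,v]}=L_uF_v-L_vF_u.\tag{2.3.2}\]
Put $\CA_\nabla=T\oplus\Omega^1$ and $C(u,v)=-\str(F_u\,Dv)\in\Omega^1$. Following [C], define
\[ f*u=fu-\nabla_udf,\qquad\langle u,v\rangle=-\str(Du\,Dv),\qquad\{u,v\}=[u,v]+C(u,v).\tag{2.3.3}\]
The operations involving $1$-forms are prescribed by 2.1.

{\bf 2.4. Lemma.} {\it $\CA_\nabla$ is a vertex algebroid. Every vertex algebroid on the chart is locally isomorphic to some $\CA_\nabla\dotplus H$.}

{\it Proof.} An axiom with an argument in $\Omega^1$ reduces to the Cartan calculus, so we take the arguments in $T$. Then (V1) and (V3) are the Leibniz rule. Axiom (V4) follows from (2.3.1), since $df(\nabla_uv)+(\nabla_udf)(v)=u(v(f))$. The difference of the two sides of (V2) is
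\[-df\circ F_u(v)-\bigl(L_u\nabla_v-\nabla_vL_u-\nabla_{[u,v]}\bigr)df,\]
which vanishes because $F_u=L_u\nabla$. By (2.3.2),
\[\langle\{u,v\},w\rangle=-\str\bigl(L_u(Dv)Dw\bigr)+\str\bigl(F_u(v)Dw-F_u(w)Dv\bigr),\]
and symmetrizing in $v,w$ we get (V5). Again by (2.3.2),
\[L_uC(v,w)-C(v,[u,w])=-\str\bigl((L_uF_v)Dw\bigr)-\str\bigl(F_v\,F_u(w)\bigr).\]
Subtract the same identity with $u,v$ interchanged. Since $dC(u,v)=\str(F_u\wedge F_v)$, the right hand side becomes $C([u,v],w)-\iota_wdC(u,v)$. This is (V6).

Now let $\CA$ be any vertex algebroid and $W$ the $k$-span of the coordinate fields. Locally choose an even $k$-linear lifting $s:W\to\CA$. Subtracting from $su$ the $1$-form whose value on $v\in W$ is $\frac12\langle su,sv\rangle$, we make $sW$ isotropic. The map $\CA_\nabla\to\CA$, $f*u+\xi\mapsto f*su+\xi$ $(u\in W)$, preserves $*$ by (V1) and $\langle\,,\rangle$ by (V4). Apply 2.2(a). \btu

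\heading{\S\,3. Chern-Simons and Atiyah terms}

{\bf 3.1.} Consider two charts, with connections $\nabla$ and $\nabla'=\nabla+\Gamma$, and write $\Gamma_u=\Gamma(u)$. Since there is no torsion, $\Gamma_uv=\Gamma_vu$ and $D'u=Du+\Gamma_u$. Define $\varphi:\CA_{\nabla'}\to\CA_\nabla$ by
\[\varphi(u+\xi)=u+h(u)+\xi,\qquad h(u)(w)=-\str\bigl(\Gamma_w(Du+\tfrac12\Gamma_u)\bigr).\tag{3.1.1}\]
We have $h(fu)=fh(u)-df\circ\Gamma_u$ and $\nabla'_udf=\nabla_udf-df\circ\Gamma_u$, so $\varphi$ preserves $*$. It preserves the pairing because
\[-\str(Du\,Dv)+h(u)(v)+h(v)(u)=-\str(D'u\,D'v).\]

Let us find the $3$-form $H$ of 2.2(a). It is enough to evaluate it on $\nabla$-parallel fields $u,v,w$. These commute, and flatness of $\nabla'$ reads
\[\nabla_u\Gamma_v-\nabla_v\Gamma_u=-[\Gamma_u,\Gamma_v].\tag{3.1.2}\]
Put $(u;v,w)=\str((\nabla_u\Gamma_v)\Gamma_w)$ and $t=\str(\Gamma_u[\Gamma_v,\Gamma_w])$. The value of the $1$-form $\{\varphi u,\varphi v\}=L_uh(v)-\iota_vdh(u)$ on $w$ is
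\[-\tfrac12\bigl((u;v,w)+(u;w,v)-(v;u,w)-(v;w,u)+(w;u,v)+(w;v,u)\bigr).\]
By (3.1.2) we have $(u;v,w)-(v;u,w)=-t$, $(w;v,u)-(v;w,u)=t$ and $(w;u,v)=(u;w,v)-t$. So this value equals $-(u;w,v)+t/2$. On the other hand, the value of $\varphi\{u,v\}$ on $w$ is $-\str((\nabla'_w\Gamma_u)\Gamma_v)=-(u;w,v)$. Therefore
\[H(u,v,w)=\tfrac12\str(\Gamma_u[\Gamma_v,\Gamma_w]).\tag{3.1.3}\]

{\bf 3.2.} Cover $\CX$ by charts, and let $(\fa,\fb)$ be the cocycle (1.2.1) of their connections $\nabla_i$. By 3.1 we have maps $h_{ij}$ and isomorphisms
\[\varphi_{ij}:\CA_{\nabla_j}\dotplus\fb_{ij}\lra\CA_{\nabla_i}.\]
Substitute $D_ju=D_iu+\Gamma_{ij}(u)$ and $\Gamma_{il}=\Gamma_{ij}+\Gamma_{jl}$ in (3.1.1). The terms with $D_iu$ cancel, and we find
\[h_{ij}(u)+h_{jl}(u)-h_{il}(u)=-\iota_u\fa_{ijl}.\tag{3.2.1}\]
By 2.4 and 2.2(b), a global vertex algebroid is glued, on some refinement, from algebroids $\CA_{\nabla_i}\dotplus H_i$ by maps $\varphi_{ij}\varphi_{B_{ij}}$. These maps are morphisms if and only if the second equation (1.2.2) holds. By (3.2.1), they satisfy the cocycle condition if and only if the first one holds. By 2.2(b), two solutions give isomorphic algebroids exactly when they differ by a coboundary. We have proved

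{\bf 3.3. Theorem.} {\it For every smooth superscheme $\CX$ over $k$, the class of $\fD_\CX$ is represented by the cocycle $(\fa,\fb)$ of any atlas. Thus
\[c(\fD_\CX)=c(T_\CX),\tag{3.3.1}\]
and $\CX$ carries a cdo if and only if $c(T_\CX)=0$. In that case the isomorphism classes of global objects form a torsor under $H^1(\CX;\Omega_\CX^{[2,3\rangle})$.}

{\bf 3.4.} Suppose that $k$ is purely even. The restriction of $T_\CX$ to $X$ is $\Theta_X\oplus\Pi E^*$, so $c(\fD_\CX)$ restricts to $c(\Theta_X)-c(E)$. Hence (0.1) is always necessary. If $\CX$ is split, $T_\CX$ is an extension of the pull-backs of these two bundles, and we recover [GIII], 5.9.

If $T_\CX\simeq\Pi T_\CX^*$, then $c(T_\CX)=-c(T_\CX)$. So every odd symplectic superscheme, split or not, carries a cdo.

\heading{\S\,4. Green class}

{\bf 4.1.} From now on $k$ is an algebraically closed field of characteristic $0$, and $\CX$ is a smooth supervariety of dimension $n|m$ with split model $(X,\Lambda E)$. In this section $T$ and $\Omega^p$ refer to the split model.

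A {\it linear chart} consists of \'etale coordinates $t^p$ on $X$ and a base $\theta^\lambda$ of $E$. The coordinate fields are denoted by $\tau_p,\psi_\lambda$. The Euler field $e=\sum\theta^\lambda\psi_\lambda$ grades $T$ and $\Omega^p$ by {\it charge}, which we write as a subscript. Parity is charge modulo $2$. We have $T_{-1}=E^*$ and $\Omega^p_0=\Omega^p_X$. A closed form $\omega$ of charge $r>0$ is exact:
\[\omega=d(\iota_e\omega/r).\tag{4.1.1}\]

Let $\fn=T_2\oplus T_4\oplus\cdots$ and $N=\exp\fn$. This is the sheaf of even automorphisms of $\Lambda E$ which induce the identity on the associated graded algebra. Locally $\CO_\CX$ is isomorphic to $\Lambda E$ compatibly with $gr\,\CO_\CX=\Lambda E$. So $\CX$ is glued from pieces of its split model by a cocycle with values in $N$. Its class $[\CX]\in H^1(X;N)$ will be called the {\it Green class}. Every class occurs, cf.\ [G].

{\bf 4.2.} The connection of a linear chart preserves the charge. Hence, for an atlas of linear charts, the algebroids $\CA_{\nabla_i}$ and the maps $\varphi_{ij}$ are graded, and $(\fa,\fb)$ consists of forms on $X$. By 3.4 this cocycle represents $c(\Theta_X)-c(E)$.

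We call a vertex algebroid on $\Lambda E$ {\it graded} if it is glued from a solution $(B,H)$ of (1.2.2) which consists of forms on $X$. By 3.2, it can then be presented in this way in any sufficiently fine linear atlas. Graded algebroids exist if and only if (0.1) holds.

Let $\CA=\oplus\CA_r$ be graded. Put
\[\CK_r=\Omega^1_r/d\Lambda^rE,\qquad\CK=\bigoplus_{r=2,4,\dots}\CK_r,\qquad\tilde\fn_\CA=\bigoplus_{r=2,4,\dots}\CA_r/d\Lambda^rE.\]
These sums are finite. By (V3) and (V6), the bracket makes $\tilde\fn_\CA$ a sheaf of nilpotent Lie algebras, and we have an extension with abelian kernel
\[0\lra\CK\lra\tilde\fn_\CA\lra\fn\lra0.\tag{4.2.1}\]
By (V2), (V5) and (V6), the pair $(\pi x,\{x,\cdot\})$ is a derivation of $(\Lambda E,\CA)$ with respect to all the operations. So $\tilde N_\CA=\exp\tilde\fn_\CA$ acts on $\CA$, covering the action of $N$ on $\Lambda E$. For $\xi\in\CK$ the element $\exp\xi$ acts as $\varphi_{-d\xi}$. By (4.1.1) the action is faithful.

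{\bf 4.3. Theorem.} {\it A smooth supervariety $\CX$ carries a cdo if and only if there is a graded vertex algebroid $\CA$ on its split model such that $[\CX]$ lies in the image of
\[H^1(X;\tilde N_\CA)\lra H^1(X;N).\]
Every vertex algebroid on $\CX$ is obtained by regluing such an $\CA$ by a cocycle with values in $\tilde N_\CA$.}

{\it Proof.} A cocycle with values in $\tilde N_\CA$ glues pieces of $\CA$ to a vertex algebroid on the supervariety glued by its image in $N$. This proves sufficiency.

Conversely, take a vertex algebroid on $\CX$. Identify the members of a fine covering of $\CX$ with linear charts of the split model, with transition maps $\exp v_{ij}\in N$. By 2.4, our algebroid is given on the $i$-th chart by $\CA_i=\CA_{\nabla_i}\dotplus H_i$. By (4.1.1) and 2.2(b), we may assume that $H_i$ has charge $0$. We obtain a cocycle of isomorphisms $\Phi_{ij}:\CA_j\to\CA_i$ covering $\exp v_{ij}$.

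Let $x_{ij}\in\tilde\fn_{\CA_i}$ be a lifting of $v_{ij}$. Then $\exp(-x_{ij})\Phi_{ij}$ covers the identity, so it equals $\varphi_B\varphi_{ij}$ with $dB=H_j-H_i-\fb_{ij}$. Write $B=B^0+B^+$, where $B^0$ is the part of charge $0$. Since $dB$ has charge $0$, the form $B^+$ is closed. By (4.1.1), $\varphi_{B^+}\in\exp\CK$. Thus
\[\Phi_{ij}=n_{ij}\Phi^0_{ij},\qquad\Phi^0_{ij}=\varphi_{B^0}\varphi_{ij},\]
where $n_{ij}\in\tilde N_{\CA_i}$ lifts $\exp v_{ij}$.

The map $\Phi^0_{ij}$ preserves the charge, while $\Phi_{ij}-\Phi^0_{ij}$ raises it. So the $\Phi^0_{ij}$ form a cocycle too, and they glue a graded algebroid $\CA$. Since the action of $\tilde N_\CA$ is faithful, the cocycle condition for $\Phi$ now says that $(n_{ij})$ is a cocycle with values in $\tilde N_\CA$. \btu

{\bf 4.4.} For $r>0$ we have $\iota_ed=r$ on $\Lambda^rE$. So $\CK_r$ is isomorphic to the kernel of $\iota_e:\Omega^1_r\to\Lambda^rE$, which is a vector bundle on $X$. Restricting $1$-forms to $E^*\subset T$, we get an exact sequence
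\[0\lra\Lambda^rE\otimes\Omega^1_X\lra\CK_r\lra S_r\lra0,\qquad S_r=Hom(E^*,\Lambda^{r-1}E)/\Lambda^rE,\tag{4.4.1}\]
where $f\in\Lambda^rE$ is identified with $\psi\mapsto\psi(f)$. Two cases will be used. First, $S_2\simeq S^2E$, the class of $\alpha\,d\beta$ going to the symmetric product $\alpha\cdot\beta$. Secondly, $S_m$ is the quotient of $End(E^*)\otimes\Lambda^mE$ by the direct summand $1\otimes\Lambda^mE$.

Filtering $\CK$ by charge, we obtain $\tilde N_\CA$ from $N$ by successive central extensions with kernels $\CK_2,\CK_4,\dots$. This gives

{\bf 4.5. Corollary.} {\it If} (0.1) {\it holds and $H^2(X;\CK_r)=0$ for $r=2,4,\dots$, then $\CX$ carries a cdo.}

{\bf 4.6.} Fix an even $r\ge2$. The part of charge $r$ of (4.2.1) has a connecting homomorphism
\[\partial_\CA:H^1(X;T_r)\lra H^2(X;\CK_r).\]
Let $\CA$ be glued from $(B,H)$, and let $s_i:T\to\CA$ be the splitting given by the $i$-th chart. Then $s_j(u)-s_i(u)=h_{ij}(u)+\iota_uB_{ij}$. Lifting a cocycle $v=(v_{ij})$ to $s_i(v_{ij})$, we see that $\partial_\CA(v)$ is represented by
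\[-\str\Bigl(\Gamma_{ij}\bigl(D_iv_{jl}+\tfrac12\Gamma_{ij}(v_{jl})\bigr)\Bigr)+\iota_{v_{jl}}B_{ij}.\tag{4.6.1}\]

Let $\sigma(v)\in H^2(X;S_r)$ be the image of this class. To compute it, we evaluate (4.6.1) on $\psi\in E^*$. The last term gives $0$. The flat connections on $E^*$ defined by the two charts differ by a form $\sum A_p\,dt^p$, and these forms represent the Atiyah class $at(E^*)\in H^1(X;\Omega^1_X\otimes End\,E^*)$. For $\Gamma=\Gamma_{ij}$ we have $\Gamma_\psi w=\Gamma_w\psi=\sum w(t^p)A_p\psi$. By (2.3.1),
\[\str(\Gamma_\psi M)=\sum_pdt^p(MA_p\psi).\]
This vanishes for $M=\Gamma_u$, and equals $\sum(A_p\psi)(u(t^p))$ for $M=D_iu$.

Let $\bar v\in H^1(X;\Lambda^rE\otimes\Theta_X)$ be obtained by restricting the derivations $v_{ij}$ to $\CO_X$. We have shown that $\sigma(v)$ is the image of $-at(E^*)\cup\bar v$ under
\[(\xi\otimes A)\otimes(f\otimes\tau)\longmapsto\bigl(\psi\mapsto\xi(\tau)\,(A\psi)(f)\bigr).\tag{4.6.2}\]
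In particular, {\it $\sigma(v)$ does not depend on $\CA$.}

{\bf 4.7. Theorem.} {\it Let $\CX$ be glued by a cocycle $\exp(v_{ij}+\dots)$, where $v_{ij}\in T_r$ and the dots have charge $>r$.}

(a) {\it If $\CX$ carries a cdo, then $\partial_\CA(v)=0$ for some graded $\CA$. In particular $\sigma(v)=0$.}

(b) {\it If $m=r=2$, then $\CX$ carries a cdo if and only if $\partial_\CA(v)=0$ for some graded $\CA$.}

{\it Proof.} (a) By 4.3, after a refinement the given cocycle lifts to a cocycle $\exp x_{ij}$ in some $\tilde N_\CA$. The components of $x_{ij}$ of charge $<r$ lie in the abelian ideal $\CK$. Therefore all brackets of the $x_{ij}$ have charge $>r$. By the Campbell-Hausdorff formula, the components of charge $r$ form an additive cocycle, which lifts $v$.

(b) For $m=2$ the algebra $\tilde\fn_\CA$ is concentrated in charge $2$, hence is abelian. Apply 4.3. \btu

\heading{\S\,5. Hidden anomalies}

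{\bf 5.1. Lemma.} {\it Let $\CY=(X,\Lambda E')$ with $c(E')=c(\Theta_X)$. Let $M$ be a bundle of rank $1|0$ on $\CY$ such that $c(M|_X)=0$ and $c_1(M)^2\ne0$ in $H^2(\Omega^2_\CY)$. Then $\CX=(X,\CO_\CY\oplus\Pi M)$ has a hidden anomaly.}

{\it Proof.} Here $E=E'\oplus M|_X$, so (0.1) holds. The restriction of $T_\CX$ to the zero section $\CY$ is $T_\CY\oplus\Pi M^*$. Its class is $-c(M)\ne0$. Apply 3.3. \btu

{\bf 5.2. Theorem.} {\it A smooth quasi-projective variety $X$ is the reduced space of a supervariety with a hidden anomaly if and only if $H^2(X;F)\ne0$ for some vector bundle $F$. This holds whenever $X$ is projective of dimension $\ge2$.}

{\it Proof.} Necessity follows from 4.5. The converse takes three steps.

(i) Let $F$ be a vector bundle and $0\ne z\in H^p(X;F)$, $p\ge2$. Choose sections $s_1,\dots,s_q$ of an ample line bundle $L$ whose nonvanishing loci $U_i$ are affine and cover $X$. The direct limit of the groups $H^p(X;F\otimes L^\nu)$ under multiplication by $s_i$ is $H^p(U_i;F)=0$. So for large $\nu$ the class $z$ dies under the subbundle inclusion
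\[(s_1^\nu,\dots,s_q^\nu):F\lra F'=(F\otimes L^\nu)^{\oplus q}.\]
Put $F_2=F'/F$ and $F_1=Hom(F_2,F)$, and let $\eta_1\in H^1(X;F_1)$ be the extension class. Then $z$ is the contraction of $\eta_1\cup\eta_2$ for some $\eta_2\in H^{p-1}(X;F_2)$.

In particular $\eta_2\ne0$. Descending from $H^n(X;\Omega^n_X)\ne0$, we get the last assertion of the theorem. Taking $p=2$, we get classes $\eta_\lambda\in H^1(X;F_\lambda)$ with
\[\eta_1\cup\eta_2\ne0\quad\text{in }H^2(X;F_1\otimes F_2).\]

(ii) The classes $c(V)$ of ordinary vector bundles on $X$ form a group. Indeed, they are closed under addition. If $V$ is globally generated, $-c(V)$ is the class of the kernel of a surjection $\CO_X^q\to V$. In general there is a surjection $(L^*)^{\oplus q}\to V$ with $L$ a globally generated line bundle. If $K$ is its kernel, then $-c(V)=c(K)-q\,c(L)$.

(iii) By (ii) we can choose a bundle $E''$ such that
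\[E'=\CO_X\theta^1\oplus\CO_X\theta^2\oplus F_1\oplus F_2\oplus E''\]
satisfies $c(E')=c(\Theta_X)$. On $\CY=(X,\Lambda E')$ we have cocycles of even nilpotent functions $f_\lambda=\theta^\lambda\eta_\lambda$, $\lambda=1,2$. Let $M$ be the line bundle with transition functions $\exp(f_1+f_2)$. It is trivial on $X$, and
\[c_1(M)^2=df_1\cup df_1+2\,df_1\cup df_2+df_2\cup df_2.\]
Contract this with the global vector fields $\psi_1$ and $\psi_2$. The outer terms give $0$. The middle one gives $\pm2\,\eta_1\cup\eta_2$ in the direct summand $H^2(X;F_1\otimes F_2)$ of $H^2(X;\Lambda E')$. So 5.1 applies. \btu

{\bf 5.3. Theorem.} (a) {\it If $n\le1$ or $m\le1$, a smooth supervariety of dimension $n|m$ carries a cdo if and only if} (0.1) {\it holds.}

(b) {\it For all $n,m\ge2$ there is a supervariety of dimension $n|m$, with reduced space $(\mathbb P^1)^n$, which has a hidden anomaly and satisfies $\CO_\CX/J^m\simeq\Lambda E/\Lambda^mE$.}

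{\it Proof.} (a) If $m\le1$, then $\fn=0$ and $\CX$ is split. If $n\le1$, apply 4.5.

(b) Let $X=(\mathbb P^1)^n$ and let $L_p\subset\Omega^1_X$ be the cotangent bundle of the $p$-th factor. The class $\eta_p=c_1(L_p)$ lies in $H^1(X;L_p)$. By the K\"unneth formula, $\eta_1\cup\eta_2\ne0$ in $H^2(X;L_1\otimes L_2)$. Put
\[E=L_1\oplus L_2\oplus\CO_X^{m-2}.\]
Both $E$ and $\Theta_X$ are sums of pull-backs from curves, so $c(E)=c(\Theta_X)=0$.

Let $m$ be even. The sheaf $T_m=\Lambda^mE\otimes\Theta_X$ has the direct summand $\Lambda^mE\otimes L_1^*=L_2$. Let $v\in H^1(X;T_m)$ be the class $\eta_2$ in this summand, and glue $\CX$ by $\exp v_{ij}=1+v_{ij}$. The class $at(E^*)$ is $\pm\,diag(\eta_1,\eta_2,0,\dots,0)$. By (4.6.2), $\sigma(v)$ is the image of
\[\pm\,diag(\eta_1\cup\eta_2,0,\dots,0)\in H^2(X;End(E^*)\otimes\Lambda^mE).\]
This element is not scalar, so $\sigma(v)\ne0$ by 4.4. By 4.7(a), $\CX$ carries no cdo.

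Let $m$ be odd. Put $E'=L_2\oplus\CO_X^{m-2}$ and $\CY=(X,\Lambda E')$. Since $\Lambda^{m-1}E'=L_2$, we may regard $\eta_2$ as a cocycle $f$ of even functions on $\CY$. Let $M$ be the pull-back of $L_1$ twisted by $\exp f$, so that $c_1(M)=\eta_1\pm df$. Each of the classes $\eta_1$, $df$ is defined on a covering with two members, so its square is $0$. Hence
\[\iota_e\bigl(c_1(M)^2\bigr)=\pm2(m-1)\,\eta_1\cup\eta_2\in H^2(X;L_1\otimes\Lambda^{m-1}E').\]
The first factor $\mathbb P^1$ splits off from $\CY$, so $L_1\otimes\Lambda^{m-1}E'$ is a direct summand of $\Omega^1_\CY$. Thus $c_1(M)^2\ne0$, and 5.1 gives the required $\CX$.

In both cases the transition maps agree with those of $\Lambda E$ modulo $\Lambda^mE$. \btu

The next example shows that 4.7(b) does not extend to $m=3$, even when $\Theta_X$ and $E$ are trivial.

{\bf 5.4. Theorem.} {\it Let $X$ be an abelian variety, $E=\CO_X^3$ and $\vartheta=\theta^1\theta^2\theta^3$. Given $f^1,f^2,f^3\in H^1(X;\CO_X)$, glue $\CX$ by $\exp v$, where $v=\sum f^\lambda\vartheta\psi_\lambda$. Then $\partial_\CA(v)=0$ for every graded $\CA$, but $\CX$ carries a cdo if and only if $f^1f^2f^3=0$ in $H^3(X;\CO_X)$.}

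{\it Proof.} Here $\fn=T_2$ is abelian, so $\exp v$ is a cocycle. Let $\CA$ be any graded algebroid, and use linear charts with the fixed base $\theta^\lambda$. Then $\Gamma_{ij}(w)$ kills the $\psi_\lambda$. So $h_{ij}(u)=0$ and $\iota_uB_{ij}=0$ for $u=\sum a^\lambda\vartheta\psi_\lambda$, $a^\lambda\in\CO_X$. The lifting $su=s_iu$ is therefore independent of the chart, and $\partial_\CA(v)=0$.

The sheaf $\CK_4$ is free with the base $\vartheta\,d\theta^\nu$. A section of $\CK_2$ is uniquely written as $\xi=\xi'+\sum g_{\lambda\mu}\theta^\lambda d\theta^\mu$, with $\xi'\in\Lambda^2E\otimes\Omega^1_X$ and $g_{\lambda\mu}=g_{\mu\lambda}$. For $u'=\sum b^\mu\vartheta\psi_\mu$, formula (2.3.3) gives
\[\{su,su'\}=\sum a^\lambda b^\mu\,\psi_\lambda(\vartheta)\,d\psi_\mu(\vartheta)=-\sum\epsilon_{\lambda\mu\nu}a^\lambda b^\mu\,\vartheta\,d\theta^\nu,\]
where $\epsilon$ is the sign of a permutation. Also
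\[\{su,\xi\}=L_u\xi=2\sum a^\lambda g_{\lambda\nu}\,\vartheta\,d\theta^\nu.\]
A lifting of $v$ has the form $x_{ij}=sv_{ij}+\xi_{ij}+\zeta_{ij}$ with $\xi_{ij}\in\CK_2$, $\zeta_{ij}\in\CK_4$. The cocycle condition is $x_{il}=x_{ij}+x_{jl}+\frac12\{x_{ij},x_{jl}\}$. It says that $\xi$ is a cocycle and that $\{x_{ij},x_{jl}\}=-2(\delta\zeta)_{ijl}$. By 4.3, $\CX$ carries a cdo if and only if there are classes $g_{\lambda\nu}=g_{\nu\lambda}\in H^1(X;\CO_X)$ with
\[\sum_{\lambda,\mu}\epsilon_{\lambda\mu\nu}f^\lambda f^\mu=4\sum_\lambda f^\lambda g_{\lambda\nu}\qquad(\nu=1,2,3).\tag{5.4.1}\]
Multiplying by $f^\nu$ and summing over $\nu$, we get $6f^1f^2f^3=0$.

Conversely, $H^*(X;\CO_X)$ is the exterior algebra of $H^1(X;\CO_X)$. So if $f^1f^2f^3=0$, a constant change of the base of $E$ makes $f^3=0$. Then (5.4.1) is solved by $g_{13}=g_{31}=\frac12f^2$, the other entries being $0$. \btu

\heading{\S\,6. Chiral de Rham complex}

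{\bf 6.1.} Let $X$ be any smooth variety and $E=\Omega^1_X$. The de Rham differential of $X$ is an odd vector field on the split model. We denote it by $Q$, and keep the letter $d$ for the differential of the supervariety. Let $Z=\Omega_X^{1,cl}\subset E$ be the kernel of $Q$.

The vector fields $\alpha Q\in T_2$, $\alpha\in Z$, commute with each other. So a class $\alpha\in H^1(X;Z)$ defines a Green class $\exp(\alpha_{ij}Q)$ and a supervariety $\CX_\alpha$. This construction is due to Onishchik [O].

{\bf 6.2.} We use the charts with $\theta^p=Qt^p$. Let $g$ be the Jacobian matrix of the coordinates $t$ of the $j$-th chart with respect to those of the $i$-th. The column $(w(t),w(\theta))$ of a vector field $w$ is transformed by the matrix
\[G=\begin{pmatrix}g&0\\Qg&g\end{pmatrix},\qquad\text{and}\qquad\Gamma_{ij}(w)=G^{-1}w(G).\]
The matrices $\Gamma_{ij}(w)$ are block triangular with equal diagonal blocks, so all their products have supertrace $0$. Hence $\fa=\fb=0$, and $B=H=0$ defines a graded algebroid $\CA$. It is the algebroid of the chiral de Rham complex, cf.\ [GIII], \S\,6.

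Put $q_i=s_i(Q)\in\CA$ and $\gamma_{ij}=\tr(g^{-1}Qg)\in Z$. The cocycle $\gamma$ represents $\pm c_1(X)$. If $\varepsilon$ is an odd constant, $D_i(\varepsilon Q)$ is the constant matrix $\left(\begin{smallmatrix}0&\varepsilon\\0&0\end{smallmatrix}\right)$. The lower left block of $\Gamma_{ij}(w)$ is $g^{-1}w(Qg)-g^{-1}(Qg)g^{-1}w(g)$, and its trace is $w(\gamma_{ij})$. So (2.3.3) and (3.1.1) give
\[\{q_i,q_i\}=0,\qquad\langle q_i,q_i\rangle=0,\qquad q_j-q_i=-d\gamma_{ij}.\tag{6.2.1}\]
The last formula is the transformation law [GIII], 6.13.

Let $\alpha,\beta\in Z$. We have $\{q_i,\alpha*q_i\}=0$ by (V2) and $\langle\alpha*q_i,q_i\rangle=0$ by (V4). Thus $\{\alpha*q_i,q_i\}=0$ by (V3), and (V2) gives
\[\{\alpha*q_i,\beta*q_i\}=0.\tag{6.2.2}\]

{\bf 6.3. Lemma.} {\it Let $\CM\subset\CK_2$ be the subsheaf spanned over $k$ by the classes of $\alpha\,d\beta$ with $\alpha,\beta\in Z$. The projection $\CM\to S^2E$ is an isomorphism.}

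{\it Proof.} It is surjective because, for $f_1,f_2,f_3\in\CO_X$,
\[2f_1\,Qf_2\cdot Qf_3=Q(f_1f_2)\cdot Qf_3+Q(f_1f_3)\cdot Qf_2-Qf_1\cdot Q(f_2f_3).\]
Let $\alpha=\sum\alpha_p\theta^p$ and $\beta=\sum\beta_p\theta^p$ lie in $Z$, and put $\mu_{pq}=\alpha_p\beta_q+\beta_p\alpha_q$. We have $\alpha\,d\beta-\beta\,d\alpha=d(\alpha\beta)$. Using $\tau_q\alpha_p=\tau_p\alpha_q$ and $\tau_q\beta_p=\tau_p\beta_q$, we also find
\[\alpha\,d\beta+\beta\,d\alpha=\sum\mu_{pq}\theta^pd\theta^q+\sum\tau_q(\mu_{ps})\theta^p\theta^qdt^s.\]
So in each chart the class of $\alpha\,d\beta$ is the value on $\alpha\cdot\beta$ of a $k$-linear map $S^2E\to\CK_2$. This proves injectivity. \btu

{\bf 6.4. Theorem.} {\it The supervariety $\CX_\alpha$ carries a cdo if and only if
\[c_1(X)\cdot\alpha=0\quad\text{in }H^2(X;S^2\Omega^1_X).\tag{6.4.1}\]
In that case a cdo is obtained by regluing the chiral de Rham complex of $X$.}

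{\it Proof.} Lift $v_{ij}=\alpha_{ij}Q$ to $x_{ij}=\alpha_{ij}*q_i\in\tilde\fn_\CA$. By (6.2.1),
\[x_{jl}-x_{il}+x_{ij}=\alpha_{jl}*(q_j-q_i)=-\alpha_{jl}\,d\gamma_{ij}\in\CM.\]
Hence $\sigma(v)=\pm c_1(X)\cdot\alpha$. Since $\sigma(v)$ is the same for all graded algebroids, (6.4.1) is necessary by 4.7(a).

Suppose that (6.4.1) holds. By 6.3 there are $y_{ij}\in\CM$ such that $x_{ij}+y_{ij}$ is an additive cocycle. Locally all its terms lie in $Z*q_i+\CM$, for one fixed $i$. This subspace of $\tilde\fn_\CA$ is abelian, by (6.2.2) and because $L_{\beta Q}$ kills $\CM$ for $\beta\in Z$. So $\exp(x_{ij}+y_{ij})$ is a cocycle lifting $[\CX_\alpha]$, and 4.3 applies. \btu

The product in (6.4.1) is skew symmetric. Thus $\CX_\alpha$ carries a cdo whenever $\alpha$ is a multiple of $c_1(X)$, and for all $\alpha$ if $c_1(X)=0$.

\heading{\S\,7. Flags}

{\bf 7.1. Lemma.} {\it Let $X=G/P$, with $G$ semisimple and $P$ parabolic. The product $\Lambda^2H^1(X;\Omega^1_X)\to H^2(X;S^2\Omega^1_X)$ is injective.}

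{\it Proof.} Let $\CP$ be the homogeneous bundle with fibre $\fp^*$. We have an exact sequence
\[0\lra\Omega^1_X\lra\fg^*\otimes\CO_X\lra\CP\lra0.\]
Recall that $H^1(X;\CO_X)=0$ and that $G$ acts trivially on $H^1(X;\Omega^1_X)=Pic(X)\otimes k$. So the connecting map identifies the latter space with $H^0(X;\CP)^G=(\fp^*)^P$. Consider the Koszul sequence
\[0\lra S^2\Omega^1_X\lra S^2\fg^*\otimes\CO_X\lra\fg^*\otimes\CP\lra\Lambda^2\CP\lra0.\]
Let $\lambda,\mu\in(\fp^*)^P$ have local liftings $\lambda_i,\mu_i\in\fg^*\otimes\CO_X$, and put $\lambda_{ij}=\lambda_j-\lambda_i$, $\mu_{ij}=\mu_j-\mu_i$. Then $\lambda\wedge\mu$ lifts to $\lambda_i\otimes\mu$. The coboundary of this cochain lifts to $\lambda_{ij}\cdot\mu_j$, whose coboundary is $-\lambda_{ij}\cdot\mu_{jl}$. So our product is, up to sign, the iterated connecting map.

Let $\omega$ lie in its kernel. Since $H^1(X;\CO_X)=0$, $\omega$ comes from a global section of $\fg^*\otimes\CP$, which may be chosen $G$-invariant. In other words, $\omega$ is the skew part of the form $K(x,\phi y)$ on $\fp$, where $K$ is the Killing form and $\phi:\fp\to\fg$ is $P$-equivariant.

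The map $\phi$ preserves a Cartan subalgebra $\ft\subset\fp$ and multiplies each positive root vector $e_\beta$ by a scalar $c_\beta$. Equivariance under $e_\beta$ gives $\beta(\phi h)=c_\beta\beta(h)$ for $h\in\ft$. The sum of two adjacent simple roots is a root, so their scalars coincide. Thus $\phi|_\ft$ is scalar on each simple factor, and $\omega|_\ft=0$. Since $(\fp^*)^P$ embeds in $\ft^*$, we get $\omega=0$. \btu

Together with 6.4 this gives

{\bf 7.2. Corollary.} {\it Let $X=G/P$ and $\alpha\in Pic(X)\otimes k$, mapped to $H^1(X;Z)$ by the logarithmic derivative. Then $\CX_\alpha$ carries a cdo if and only if $\alpha\in k\,c_1(X)$.}

{\bf 7.3.} Let $R$ be a commutative superalgebra. The $R$-points of the queer supergroup $\mathsf Q(\ell)$ are the invertible $\ell\times\ell$ matrices over $R$, regarded as an associative ring with the grading forgotten. Fix a decomposition $\ell=d_1+\dots+d_r$ with $r\ge2$ and all $d_p>0$. Let $\mathsf P$ be the subgroup of block upper triangular matrices. The quotient
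\[\CF(d_1,\dots,d_r)=\mathsf Q(\ell)/\mathsf P\]
is Manin's supervariety of $\Pi$-symmetric flags [M]. Its reduced space $X$ is the usual variety of flags of this type.

It is covered by charts with sections $\mathsf s_i$ into $\mathsf Q(\ell)$. Each $\mathsf s_i$ is a permutation matrix times a block lower unitriangular matrix, whose free entries are sums $t+\theta$ of an even and an odd coordinate. On intersections $\mathsf s_j=\mathsf s_ig_{ij}$ with $g_{ij}\in\mathsf P$, and this relation determines $\mathsf s_j$ and $g_{ij}$ in terms of $\mathsf s_i$.

Apply the ring homomorphism $1+Q:\CO_X\to\CO_X\oplus\Omega^1_X$ to the reduced relation $\bar{\mathsf s}_j=\bar{\mathsf s}_i\bar g_{ij}$. We see that the identifications $\theta=Qt$ made in different charts agree modulo $J^2$. Hence
\[E=\Omega^1_X,\qquad g_{ij}\equiv\bar g_{ij}+Q\bar g_{ij}\pmod{J^2}.\tag{7.3.1}\]
In particular, the split model carries the chiral de Rham complex.

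{\bf 7.4. Theorem.} {\it $\CF=\CF(d_1,\dots,d_r)$ carries a cdo if and only if $r=2$.}

{\it Proof.} For a square matrix $x$ over $R$, let $o(x)$ be the odd part of its trace. Then $o(xy)=o(yx)$.

For $x=x_0+x_1$ and $y=y_0+y_1$ in $R$, consider the map $z\mapsto xzy$ on the $R$-points $R_0\oplus R_1$ of $k^{1|1}$. The diagonal entries of its matrix are $x_0y_0+x_1y_1$ and $x_0y_0-x_1y_1$, so its supertrace is $2x_1y_1$. Consequently, on rectangular matrices the map $z\mapsto xzy$ has supertrace $2\,o(x)o(y)$.

Let $\rho$ be the representation of $\mathsf P$ on $Lie\,\mathsf Q(\ell)/Lie\,\mathsf P$. For $x\in Lie\,\mathsf P$ let $x_{(p)}$ be the $p$-th diagonal block, and put $o_p(x)=o(x_{(p)})$. The representation $\rho$ has a filtration whose quotients are the spaces of $d_q\times d_p$ matrices, $p<q$, with the action $z\mapsto x_{(q)}z-zx_{(p)}$. Since $o(1)=0$, we obtain
\[\str\bigl(\rho(x)\rho(y)\bigr)=2\sum_{p<q}\bigl(o_p(x)o_q(y)-o_q(x)o_p(y)\bigr).\tag{7.4.1}\]

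The bundle $T_\CF$ is associated with $\rho$, and the sections $\mathsf s_i$ trivialize it. We use the corresponding flat connections in 1.2. In the $j$-th trivialization,
\[\Gamma_{ij}=-\rho(g_{ij}^{-1}dg_{ij}),\qquad\Gamma_{jl}=-\rho(dg_{jl}\,g_{jl}^{-1}).\]
Consider the odd $1$-forms $o^p_{ij}=o_p(g_{ij}^{-1}dg_{ij})=o_p(dg_{ij}\,g_{ij}^{-1})$. Since $o_p$ kills commutators, (7.4.1) gives
\[\fb_{ij}=0,\qquad\fa_{ijl}=\sum_{p<q}\bigl(o^p_{ij}\wedge o^q_{jl}-o^q_{ij}\wedge o^p_{jl}\bigr).\tag{7.4.2}\]
The matrices $\mathsf s_i^{-1}d\mathsf s_i$ are strictly triangular, so
\[\sum_po^p_{ij}=o(\mathsf s_j^{-1}d\mathsf s_j)-o(\mathsf s_i^{-1}d\mathsf s_i)=0.\]
If $r=2$, it follows that $\fa=0$, and $\CF$ carries a cdo by 3.3.

Let $r\ge3$. Divide the algebra of forms on $\CF$ by the ideal generated by $J$ and by the differentials of even functions. The quotient is the symmetric algebra of $E=\Omega^1_X$, the differential of an odd function going to its class in $J/J^2$. This gives a morphism of complexes $\Omega_\CF^{[2,3\rangle}\to S^2\Omega^1_X$.

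By (7.3.1), the image of $o^p_{ij}$ in $E$ is the logarithmic derivative of the determinant of the $p$-th block of $\bar g_{ij}$. Up to a common sign, these cocycles represent the first Chern classes $x_p$ of the successive quotients of the tautological flag. By (7.4.2), the image of $c(T_\CF)$ in $H^2(X;S^2\Omega^1_X)$ is $2\sum_{p<q}x_p\cdot x_q$.

Put $y_p=x_1+\dots+x_p$. Then $y_r=0$, and $y_1,\dots,y_{r-1}$ is a base of $H^1(X;\Omega^1_X)$. We have
\[\sum_{p<q}x_p\wedge x_q=y_1\wedge y_2+y_2\wedge y_3+\dots+y_{r-2}\wedge y_{r-1}\ne0.\]
By 7.1, $c(T_\CF)\ne0$. By 3.3, $\CF$ carries no cdo. \btu

\heading{References}

[Ba] M.~Batchelor, The structure of supermanifolds, {\it Trans. Amer. Math. Soc.} {\bf 253} (1979), 329--338.

[BD] A.~Beilinson, V.~Drinfeld, Chiral algebras, {\it Colloquium Publications} {\bf 51}, American Mathematical Society, Providence, 2004.

[Br] P.~Bressler, The first Pontryagin class, {\it Compositio Math.} {\bf 143} (2007), 1127--1163; math/0509563.

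[C] P.~Cheung, Chiral differential operators on supermanifolds, {\it Math. Z.} {\bf 272} (2012), 203--237; arXiv:1009.5479.

[DM] P.~Deligne, J.~Morgan, Notes on supersymmetry (following Joseph Bernstein), in: {\it Quantum fields and strings: a course for mathematicians}, Vol.~1, American Mathematical Society, Providence, 1999, 41--97.

[DW] R.~Donagi, E.~Witten, Super Atiyah classes and obstructions to splitting of supermoduli space, arXiv:1404.6257.

[G] P.~Green, On holomorphic graded manifolds, {\it Proc. Amer. Math. Soc.} {\bf 85} (1982), 587--590.

[GII] V.~Gorbounov, F.~Malikov, V.~Schechtman, Gerbes of chiral differential operators. II. Vertex algebroids, {\it Invent. Math.} {\bf 155} (2004), 605--680; math/0003170.

[GIII] V.~Gorbounov, F.~Malikov, V.~Schechtman, Gerbes of chiral differential operators. III, in: {\it The orbit method in geometry and physics}, Progr. Math. {\bf 213}, Birkh\"auser, Boston, 2003, 73--100; math/0005201.

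[M] Yu.~Manin, Gauge field theory and complex geometry, Springer-Verlag, Berlin, 1988.

[MSV] F.~Malikov, V.~Schechtman, A.~Vaintrob, Chiral de Rham complex, {\it Comm. Math. Phys.} {\bf 204} (1999), 439--473.

[O] A.~Onishchik, Non-split supermanifolds associated with the cotangent bundle, {\it Communications in Mathematics} {\bf 30} (2022), no.~3, 49--128; arXiv:2205.12308.

\end{document}
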